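\documentclass[oneside,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rmq}{Remark}

\newcommand{\ho}{\mathrm{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Li}{\overline{\mathcal{L}}}
\newcommand{\li}{\mathcal{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbf{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Crit}{Crit}
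\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the Bertini regularity theorem for arithmetic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang proved that, on a regular projective arithmetic variety $\X$, a random small section of the $d$-th power of an ample Hermitian line bundle has a divisor which is regular above all primes $p\leq e^{\varepsilon d}$ with limiting probability $\zeta_{\X}(1+\dim\X)^{-1}$. We give a short self-contained proof, with the same range of $\varepsilon$. Partial derivatives are decoupled by polynomials in one variable instead of $p$-th powers, so that one estimate covers all the primes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a short proof of Theorem \ref{main}, which is due to Xiaozong Wang \cite{Wa22}.

Over an infinite field, Bertini's theorem provides smooth hyperplane sections of a smooth projective variety $X$. Over a finite field there may be none, but Poonen \cite{Po04} showed that a hypersurface section of large degree is smooth with probability close to $\zeta_X(1+\dim X)^{-1}$. He also obtained a conditional analogue over $\Z$, with regularity in place of smoothness. Wang's theorem is an unconditional statement of this kind in Arakelov geometry. It counts sections of norm less than $1$, as Charles \cite{Ch21} had done for irreducibility.

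\subsection{Main theorems}

A \emph{projective arithmetic variety} is an integral scheme $\X$, flat and projective over $\Z$. Given an ample Hermitian line bundle $\Li$ on $\X$ (see Section \ref{ampleness}), put
\[
\Lambda_d=\ho^0(\X,\li^{\otimes d}),\qquad
B_d=\ho^0_{\mathrm{Ar}}(\X,\Li^{\otimes d})=\{\sigma\in\Lambda_d\ ;\ \lVert\sigma\rVert_\infty<1\},
\]
where $\lVert\cdot\rVert_\infty$ is the supremum norm on $\X(\mathbb{C})$. For $E\subset\Lambda_d$, write $\mu_d(E)=\#(E\cap B_d)/\#B_d$. The \emph{Arakelov density} of a family of subsets $E_d\subset\Lambda_d$ is the limit of $\mu_d(E_d)$.

\begin{thm}[{\cite[Theorem 1.1]{Wa22}}]\label{main}
Suppose that $\X$ is a regular projective arithmetic variety of dimension $n$ and that $\Li$ is an ample Hermitian line bundle on it. For $\varepsilon>0$, set
\[
\mathcal{P}_{d,\varepsilon}=\{\sigma\in\Lambda_d\ ;\ \dv\sigma\text{ has no singular point of residual characteristic}\leq e^{\varepsilon d}\}.
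\]
There is a constant $\varepsilon_0>0$ such that, whenever $0<\varepsilon<\varepsilon_0/2$,
\[
\lim_{d\to\infty}\mu_d(\mathcal{P}_{d,\varepsilon})=\zeta_\X(n+1)^{-1}=\prod_{x\in|\X|}\bigl(1-\#\kappa(x)^{-(n+1)}\bigr).
\]
One may take any $\varepsilon_0>0$ such that, for all large $d$, the group $\Lambda_d$ is generated by sections of norm at most $e^{-\varepsilon_0d}$.
\end{thm}

This range of $\varepsilon$ is the one obtained in \cite[Section 6.3]{Wa22}. The two consequences drawn in that paper therefore follow as well.

\begin{cor}[{\cite[Theorem 1.2 and Corollary 1.3]{Wa22}}]\label{cons}
Keep the hypotheses of Theorem \ref{main}.
\begin{enumerate}[label=\roman*)]
\item The sections with regular divisor have upper Arakelov density at most $\zeta_\X(n+1)^{-1}$.
\item There is $c>1$ with the following property. For every $R>1$, among the $\sigma\in\Lambda_d$ with $\lVert\sigma\rVert_\infty<R^d$, the proportion whose divisor has no singular point of residual characteristic $\leq(cR)^{d/2}$ tends to $\zeta_\X(n+1)^{-1}$.
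\end{enumerate}
\end{cor}

\subsection{Comparison with earlier results}

The difficulty in Poonen's sieve lies in the singular points of large degree. He treats them by writing a random polynomial in characteristic $p$ as
\[
f_0+t_1g_1^p+\dots+t_mg_m^p+g_0^p,
\]
so that the $i$-th partial derivative involves only $f_0$ and $g_i$ \cite[Lemma 2.6]{Po04}. The same device is used by Bucur and Kedlaya \cite{BK12} and, recently, by Ono and Swaminathan \cite{OS26}. The $g_i$ have degree at most $d/p$, so the method weakens as $p$ grows, while Theorem \ref{main} involves primes exponentially larger than $d$.

Accordingly, the proof in \cite{Wa22} has two parts. For $p\leq d^{1/(n+1)}$, Wang extends Poonen's argument to ample line bundles, follows the dependence on $p$ of each error term, and multiplies the resulting estimates (Sections 3--5 and the appendix there). For larger $p$, he bounds the probability of a positive-dimensional singular locus by $O(p^{-2})$, through an induction on the dimension which generalizes \cite[Lemma 5.9]{Po04} (Section 6 there). The variant for the $\theta$-density in \cite{Wa21} follows the same plan.

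Here both parts are replaced by Proposition \ref{fiber}, whose error term is $p^{-c_1d}$ for every $p$. We need no cut between primes depending on $d$, no auxiliary divisor or induction on $\dim\X$, no Bertini theorem over any field, and no rate of convergence for Euler products. The intermediate results of \cite{Wa22} do give an explicit rate in $d$. It is not part of Theorem \ref{main}, and we do not pursue it.

The step which appears to be new is the decoupling in Lemma \ref{crit}, together with the dimension count that makes it work. The other ideas are borrowed. From Poonen we take the sieve by closed points, Lemma \ref{interp}, the use of B\'ezout's theorem on one derivative at a time, and the two perturbations $g^p$ and $pg$ in Lemma \ref{large} \cite[Sections 2 and 5]{Po04}; all of these also appear in \cite{Wa22}. Lemma \ref{small} is a weak form of \cite[Proposition 2.3]{Ch21}. Lemma \ref{equi} is a two-sided form of the volume comparison in \cite[Proposition 2.5]{Wa22}, and for smaller moduli it goes back to \cite{Ch21}. We prove all these statements below.

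\subsection{Method of proof}

Small sections are equidistributed modulo $p^2$ for $p\leq e^{\varepsilon d}$, and on an affine chart they become polynomials. So consider a random polynomial $f$ modulo $p^2$, and local coordinates $t_1,\dots,t_m$ on the fiber over $p$.

Adding to $f$ a polynomial in $t_j$ alone changes $\partial_jf$ and no other partial derivative, in any characteristic. Hence $\partial_jf$ is very unlikely to vanish on a component of a locus cut out by other derivatives, unless $t_j$ is constant on that component. This exception is harmless, because a subvariety on which $i$ coordinates are constant already has codimension at least $i$. It follows that, with probability exponentially close to $1$, the polynomial $f$ has only polynomially many critical points on the fiber.

We then add a polynomial whose gradient vanishes modulo $p$. This leaves the critical points in place, and makes it very unlikely that one of large degree is a singular point of $\dv f$. The remaining points are handled by a union bound.

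\subsection{Organization of the paper}

Section \ref{ampleness} constructs the charts and proves equidistribution. Section \ref{single} contains the estimate on one fiber. Theorem \ref{main} and Corollary \ref{cons} are deduced in Section \ref{final}.

\subsection{Notation}

From now on $\X$, $\Li$ and $n$ are as in Theorem \ref{main}.
\begin{enumerate}
\item The fiber over a prime $p$ is $\X_p$, and $|\X|$ is the set of closed points. For $x\in|\X|$, put $q_x=\#\kappa(x)$. The ring $\Oc_{\X,x}$ is regular of dimension $n$, so $\#(\Oc_{\X,x}/\m_x^2)=q_x^{n+1}$.
\item The divisor of $\sigma\in\Lambda_d$ is singular at $x\in|\X|$ exactly when $\sigma$ vanishes modulo $\m_x^2$. If $x\in\X_p$, this depends only on $\sigma$ modulo $p^2\Lambda_d$. Closed points suffice, since localizations of regular local rings are regular. For $\sigma=0$ we take this criterion as a convention; it affects no density, as $\#B_d\to\infty$ by Lemma \ref{small}.
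\item Let $V$ be a finitely generated abelian group and $E\subset V$ a union of cosets of $NV$, with $N\geq1$. The \emph{probability} $\Prob(E)$ is the proportion of these cosets in $V/NV$. It is independent of the choice of $N$, and is preserved by taking inverse images under surjective homomorphisms.
\end{enumerate}
Besides elementary algebraic geometry, we use three classical facts.
\begin{enumerate}[label=(\Alph*)]
\item\label{serre} \emph{Serre's theorems.} If $\mathcal{F}$ is coherent on $\pr^r_\Z$, then $\bigoplus_{l\geq0}\ho^0(\pr^r_\Z,\mathcal{F}(l))$ is a finitely generated module over the homogeneous coordinate ring \cite[Tag 01YS]{St}. If $\mathcal{F}$ is coherent on $\X$, then $\ho^1(\X,\mathcal{F}\otimes\li^{\otimes d})=0$ for large $d$ \cite[III.5.3]{Ha77}.
\item\label{bezout} \emph{B\'ezout's inequality.} Over an algebraically closed field, the common zero set in $\A^r$ of polynomials of degrees at most $e_1,\dots,e_u$, where all $e_i\geq1$, has at most $e_1\cdots e_u$ irreducible components \cite[Example 12.3.1]{Fu98}.
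\item\label{zeta} \emph{Convergence of the zeta function.} The series $\sum_{x\in|\X|}q_x^{-s}$ converges for $s>n$ \cite[Theorem 1]{Se65}.
\end{enumerate}

\section{Arithmetic ampleness}\label{ampleness}

\subsection{Basic properties}

\begin{defi}[\cite{Zh95}]
The Hermitian line bundle $\Li$ is \emph{ample} if $\li$ is ample, the metric is semipositive, and $B_d$ generates the group $\Lambda_d$ for all large $d$.
\end{defi}

Semipositivity will play no role. The group $\Lambda_d$ is free of rank $O(d^{n-1})$, and $\lVert\cdot\rVert_\infty$ is a norm on $\Lambda_d\otimes\R$.

Suppose that $\li^{\otimes a}$ is very ample and that $s_0,\dots,s_r$ generate the group $\Lambda_a$. They define a closed embedding $\X\subset\pr^r_\Z$. Applying \ref{serre} to the sheaves $\li^{\otimes b}$, $0\leq b<a$, we obtain finitely many sections $\tau_i\in\Lambda_{d_i}$, with $d_i\geq 0$, such that for every $d\geq 0$
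\begin{equation}\label{gen}
\Lambda_d\text{ is generated by the products }s_0^{\alpha_0}\cdots s_r^{\alpha_r}\tau_i\text{ with }a(\alpha_0+\dots+\alpha_r)+d_i=d.
\end{equation}

\begin{lem}\label{small}
There is $\varepsilon_0>0$ such that, for all large $d$, the group $\Lambda_d$ is generated by sections of norm at most $e^{-\varepsilon_0d}$.
\end{lem}

\begin{proof}
For $a$ large we can choose the $s_j$ in $B_a$. Then $\theta=\max_j\lVert s_j\rVert_\infty<1$, and the products in \eqref{gen} have norm $O(\theta^{d/a})$.
\end{proof}

We fix any $\varepsilon_0$ with this property. The next lemma turns sections into polynomials. Write $S=\Z[t_1,\dots,t_r]$, and let $S_k$ be the group of polynomials of total degree at most $k$. For a quotient ring $A$ of $S$, let $A_k$ be the image of $S_k$.

\begin{lem}\label{chart}
Each point of $\X$ has an open neighbourhood $U=\Spec A$, with a closed embedding $U\subset\A^r_\Z$ and a constant $\gamma>0$, such that the following holds. For all large $d$ there are an integer $k\geq\gamma d$ and a trivialization of $\li^{\otimes d}|_U$ under which
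\[
A_k\subset\Lambda_d\subset A_{2k}.
\]
\end{lem}

\begin{proof}
Since $\li$ is ample, there are $a\geq1$ and $s_0\in\Lambda_a$ such that $U=\{s_0\neq0\}$ contains the point and $\li|_U$ has a generator $\omega$. Replacing $s_0$ by a power, we may assume that $\li^{\otimes a}$ is very ample. Complete $s_0$ to a generating family $s_0,\dots,s_r$ of $\Lambda_a$. The functions $t_j=s_j/s_0$ give a closed embedding $U\subset\A^r_\Z$.

For $d=al+b$ with $0\leq b<a$, trivialize $\li^{\otimes d}|_U$ by $s_0^l\omega^b$. As $\X$ is integral, this identifies $\Lambda_d$ with a subgroup of $A$. Multiplication by $s_0$ becomes the identity, and multiplication by $s_j$ becomes multiplication by $t_j$.

Choose an integer $l_0$ so large that every $\tau_i$ lies in $A_{l_0}$ and that each $s_0^{l_0}\omega^b$, $0\leq b<a$, extends to a section on $\X$ \cite[II.5.14]{Ha77}. By \eqref{gen}, the first condition gives $\Lambda_d\subset A_{l+l_0}$. The second says that $1\in\Lambda_{al_0+b}$; multiplying by the monomials of degree $l-l_0$ in $s_0,\dots,s_r$ gives $A_{l-l_0}\subset\Lambda_d$. For large $d$ we may thus take $k=l-l_0$ and $\gamma=1/(2a)$.
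\end{proof}

\subsection{Reduction of small sections modulo \emph{N}}

\begin{lem}\label{equi}
Fix $0<\delta<\varepsilon_0$. As $d\to\infty$,
\[
\mu_d(E)=(1+o(1))\,\Prob(E),
\]
uniformly over the positive integers $N\leq e^{\delta d}$ and the unions $E\subset\Lambda_d$ of cosets of $N\Lambda_d$.
\end{lem}

\begin{proof}
Let $h$ be the rank of $\Lambda_d$, and choose $h$ linearly independent sections of norm at most $e^{-\varepsilon_0d}$. Take a measurable fundamental domain for $\Lambda_d$ in $\Lambda_d\otimes\R$, and translate each of its points into the half-open parallelepiped spanned by these sections, by an integer combination of them. We get a fundamental domain $\Phi$ whose elements have norm at most $\rho=he^{-\varepsilon_0d}$. Normalize the volume so that $\Phi$ has volume $1$, and let $v$ be the volume of the unit ball. Note that $hN\rho\leq h^2e^{(\delta-\varepsilon_0)d}\to0$.

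Let $\Gamma$ be a coset of $N\Lambda_d$. The sets $\sigma+N\Phi$, $\sigma\in\Gamma$, have volume $N^h$ and partition $\Lambda_d\otimes\R$. Those with $\sigma\in B_d$ cover the open ball of radius $1-N\rho$ and lie in the ball of radius $1+N\rho$. Therefore
\[
(1-N\rho)^hv\leq N^h\,\#(\Gamma\cap B_d)\leq(1+N\rho)^hv.
\]
Thus $\#(\Gamma\cap B_d)=(1+o(1))vN^{-h}$, uniformly in $N$ and $\Gamma$. Sum over the cosets contained in $E$, and divide by the sum over all $N^h$ cosets.
\end{proof}

\section{A uniform estimate on a single fiber}\label{single}

\subsection{Main result}

\begin{prop}\label{fiber}
There are $c_1>0$ and $d_0$ such that, for every $d\geq d_0$, every prime $p$ and every set $\Sigma$ of closed points of $\X_p$,
\[
\Prob\{\sigma\in\Lambda_d\ ;\ \dv\sigma\text{ is singular at some point of }\Sigma\}\leq\sum_{x\in\Sigma}q_x^{-(n+1)}+p^{-c_1d}.
\]
\end{prop}

Until Section \ref{prooffiber} we work on one chart $U=\Spec A$ given by Lemma \ref{chart}, with $A=S/(F_1,\dots,F_m)$. Constants may depend on $\X$ and on these data, but never on $d$, $k$ or $p$. Let $V$ be the group of $f\in S_{2k}$ whose image in $A$ lies in $\Lambda_d$. Then
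\[
S_k\subset V\subset S_{2k},
\]
and $V\to\Lambda_d$ is surjective. So we may compute probabilities with a uniformly random $f\in V/p^2V$. For a closed point $x$ of $U_p=U\cap\X_p$, we say that $f$ is \emph{singular at $x$} if its image in $A/\m_x^2$ is zero.

For a subgroup $H\subset V$, we call the cosets of $H+p^2V$ the \emph{$H$-classes}. Let $\varphi$ be a homomorphism from $V$ to an abelian group killed by $p^2$. On an $H$-class, $\varphi(f)$ is uniformly distributed in a coset of $\varphi(H)$. Hence
\begin{equation}\label{coset}
\Prob\bigl(\varphi(f)=0\bigm|f\text{ lies in a given $H$-class}\bigr)\leq\frac{1}{\#\varphi(H)}.
\end{equation}

\subsection{Singular points of small degree}

\begin{lem}\label{interp}
Let $Q$ be a finite quotient ring of $S$ whose order is a power of $p$. For every $j\geq0$, the image $Q_j$ of $S_j$ has at least $\min(\#Q,p^j)$ elements.
\end{lem}

\begin{proof}
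If $Q_i=Q_{i+1}$ for some $i<j$, then $Q_i$ contains $1$ and is stable under multiplication by $t_1,\dots,t_r$, so $Q_i=Q$. Otherwise each inclusion in $Q_0\subset\dots\subset Q_j$ has index at least $p$.
\end{proof}

Say that a closed point $x\in U_p$ has \emph{small degree} if $q_x^{n+1}\leq p^k$, and \emph{large degree} otherwise. In the first case $V\to A/\m_x^2$ is surjective by Lemma \ref{interp}, so
\begin{equation}\label{smalldeg}
\Prob(f\text{ is singular at }x)=q_x^{-(n+1)}.
\end{equation}

\subsection{The critical locus}

Write $\nabla$ for the gradient with respect to $t_1,\dots,t_r$, and set
\[
\Crit(f)=\{z\in U(\overline{\F}_p)\ ;\ \nabla f(z)\text{ is a linear combination of }\nabla F_1(z),\dots,\nabla F_m(z)\}.
\]
This set depends only on $\nabla f$ modulo $p$. If $f$ is singular at $x$, then $f\in\mathfrak{M}^2+(F_1,\dots,F_m)$, where $\mathfrak{M}\subset S$ is the maximal ideal of $x$. By the Leibniz rule, the geometric points above $x$ then belong to $\Crit(f)$.

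\begin{lem}\label{crit}
There is a constant $C$ such that, for all $k\geq1$, all primes $p$ and all groups $V$ with $S_k\subset V\subset S_{2k}$,
\[
\Prob\bigl(\Crit(f)\text{ has at most }Ck^r\text{ points}\bigr)\geq1-Ck^rp^{-k/2}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: coordinates.} Fix a minor
\[
\Delta=\det\frac{\partial(F_{i_1},\dots,F_{i_u})}{\partial(t_{j_1},\dots,t_{j_u})}
\]
of the Jacobian matrix of the $F_i$, allowing $u=0$ and $\Delta=1$. Put
\[
T=\{1,\dots,r\}\setminus\{j_1,\dots,j_u\},\qquad Y=\{z\in U(\overline{\F}_p)\ ;\ \Delta(z)\neq0\}.
\]
The map $(t_j)_{j\in T}:Y\to\A^{\#T}$ has finite fibers. Indeed, once these coordinates are fixed, the equations $F_{i_1},\dots,F_{i_u}$ have invertible Jacobian in the other $u$ coordinates, so each point of a fiber is isolated.

For $j\in T$, define
\[
D_jf=\det\frac{\partial(F_{i_1},\dots,F_{i_u},f)}{\partial(t_{j_1},\dots,t_{j_u},t_j)}.
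\]
This is additive in $f$, and has degree $O(k)$ for $f\in V$. Expanding along the last row, we see that for $j\in T$ and $g\in\Z[t_j]$,
\begin{equation}\label{decouple}
D_jg=\Delta\, g',\qquad D_ig=0\quad\text{for all }i\in T\setminus\{j\}.
\end{equation}
For $I\subset T$, let
\[
Z_I(f)=\{z\in Y\ ;\ D_if(z)=0\text{ for all }i\in I\}.
\]
It is an open subset of the zero set of $F_1,\dots,F_m$ and of at most $r$ polynomials of degree $O(k)$. By \ref{bezout}, it has $O(k^r)$ irreducible components.

Each $z\in\Crit(f)$ lies in $Z_T(f)$ for some minor: take one of maximal size among those not vanishing at $z$, and note that the extra row $\nabla f(z)$ does not raise the rank. There are finitely many minors. So it suffices to prove, for a fixed minor, that $Z_T(f)$ is finite with probability $1-O(k^rp^{-k/2})$.

\smallskip
\emph{Step 2: decoupling.} Let $I\subset T$ and $j\in T\setminus I$. Call $f$ \emph{bad for $(I,j)$} if $D_jf$ vanishes identically on some irreducible component of $Z_I(f)$ on which $t_j$ is not constant.

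Take $H=S_k\cap\Z[t_j]$. By \eqref{decouple}, the set $Z_I(f)$ is the same for all $f$ in a given $H$-class. Let $W$ be one of its components on which $t_j$ is not constant. Then $t_j$ takes infinitely many values on $W$, and $\Delta$ has no zero there. So the functions
\[
D_j(t_j^{\,l})=l\,\Delta\,t_j^{\,l-1},\qquad 1\leq l\leq k,\quad p\nmid l,
\]
are linearly independent on $W$. There are at least $k/2$ of them. By \eqref{coset} with $\varphi(f)=(D_jf)|_W$, the proportion of $f$ in the class for which $D_jf$ vanishes on $W$ is at most $p^{-k/2}$. Sum over the $O(k^r)$ components, average over the classes, and sum over the at most $r2^r$ pairs $(I,j)$. We find that $f$ is bad for some pair with probability $O(k^rp^{-k/2})$.

\smallskip
\emph{Step 3: dimensions.} Suppose that $f$ is bad for no pair. We show by induction on $\#I$ that, for every $I\subset T$, every irreducible component $W$ of $Z_I(f)$ satisfies
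\[
\dim W\leq\#T-\#I.
\]
Assume first that $t_j$ is constant on $W$ for all $j\in I$; this includes the case $I=\emptyset$. By Step 1, the map $(t_j)_{j\in T\setminus I}$ has finite fibers on $W$, and the bound follows.

Otherwise, choose $j\in I$ with $t_j$ not constant on $W$, and a component $W'$ of $Z_{I\setminus\{j\}}(f)$ containing $W$. Then $t_j$ is not constant on $W'$. Since $f$ is not bad for $(I\setminus\{j\},j)$, the function $D_jf$ does not vanish identically on $W'$. It does vanish on $W$, so
\[
\dim W\leq\dim W'-1\leq\#T-\#I
\]
by the induction hypothesis. Taking $I=T$ shows that $Z_T(f)$ is finite.
\end{proof}

\begin{rmq}
The proof applies to any closed subscheme $U$ of $\A^r_\Z$. Let $X\subset\pr^r_\Z$ be a quasi-projective subscheme, smooth over $\Z$. Apply the lemma with $k=d$ and $V=S_d$ to the standard affine charts of the closure of $X$. It shows that a form of degree $d$ over $\F_p$ cuts $X_p$ in a scheme with positive-dimensional singular locus with probability $O(d^rp^{-d/2})$, uniformly in $p$. For large $d$ this is less than $p^{-2}$, which gives the estimate asked for in \cite[Conjecture 5.2]{Po04}. We shall not use this remark.
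\end{rmq}

\subsection{Singular points of large degree}

The generic fiber of $\X$ is regular, hence smooth over $\Q$. We can therefore fix an integer $\nu\geq n+1$ such that $\X_p$ is smooth for all $p>\nu$. Put $\ell=\lfloor k/\nu\rfloor$.

\begin{lem}\label{large}
The probability that $f$ is singular at some point of $U_p$ of large degree is $O(k^rp^{-\ell})$.
\end{lem}

\begin{proof}
Take $H=\{g\in S_k\ ;\ \nabla g\equiv0\bmod p\}$, and let $x\in U_p$ have large degree. We claim that the image of $H$ in $A/\m_x^2$ has at least $p^\ell$ elements. Since $q_x>p^{k/(n+1)}\geq p^\ell$, Lemma \ref{interp} shows that the polynomials $g\in S_\ell$ take at least $p^\ell$ values in $\kappa(x)$.
\begin{itemize}
\item If $p\leq\nu$, the polynomials $g^p$ lie in $H$. They take at least $p^\ell$ values in $\kappa(x)$, as the Frobenius map is injective.
\item If $p>\nu$, then $p\notin\m_x^2$, for otherwise $\Oc_{\X_p,x}$ would have dimension $n-1$ and embedding dimension $n$. So multiplication by $p$ embeds $\kappa(x)$ in $A/\m_x^2$. The polynomials $pg$ lie in $H$ and take at least $p^\ell$ values in $A/\m_x^2$.
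\end{itemize}
This proves the claim.

The set $\Crit(f)$ is constant on each $H$-class. On a class where it has at most $Ck^r$ points, $f$ can be singular only at the points of a fixed set of at most $Ck^r$ closed points of $U_p$. By the claim and \eqref{coset}, each of these which has large degree is singular with conditional probability at most $p^{-\ell}$. By Lemma \ref{crit}, the other classes have total probability at most $Ck^rp^{-k/2}$. As $\ell\leq k/2$, the probability in the statement is at most $2Ck^rp^{-\ell}$.
\end{proof}

\subsection{Proof of Proposition \ref{fiber}}\label{prooffiber}

\begin{proof}
Cover $\X$ by finitely many charts as in Lemma \ref{chart}, independently of $d$ and $p$, and assign each point of $\Sigma$ to one chart containing it. By \eqref{smalldeg}, the points which have small degree in their chart contribute at most $\sum_{x\in\Sigma}q_x^{-(n+1)}$. By Lemma \ref{large}, the others contribute $O(k^rp^{1-k/\nu})$ for each chart. Since $p\geq2$, this is at most $p^{-k/(2\nu)}\leq p^{-\gamma d/(2\nu)}$ once $d$ exceeds a bound independent of $p$. Any positive $c_1$ smaller than all the numbers $\gamma/(2\nu)$ therefore works for $d_0$ large.
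\end{proof}

\section{Final step}\label{final}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Let $0<\varepsilon<\varepsilon_0/2$. We use Lemma \ref{equi} with $\delta=2\varepsilon$. Fix an integer $M\geq2$. Only finitely many $x\in|\X|$ satisfy $q_x\leq M$; let $E_{d,M}\subset\Lambda_d$ be the set of sections whose divisor is singular at none of them. By \ref{serre}, the restriction map
\[
\Lambda_d\longrightarrow\prod_{q_x\leq M}\li^{\otimes d}\otimes\Oc_{\X,x}/\m_x^2
\]
is surjective for large $d$, and then $\Prob(E_{d,M})=\prod_{q_x\leq M}(1-q_x^{-(n+1)})$. As $E_{d,M}$ is a union of cosets of $(M!)^2\Lambda_d$, Lemma \ref{equi} gives
\begin{equation}\label{finiteproduct}
\lim_{d\to\infty}\mu_d(E_{d,M})=\prod_{q_x\leq M}\bigl(1-q_x^{-(n+1)}\bigr).
\end{equation}

Once $e^{\varepsilon d}\geq M$, we have $\mathcal{P}_{d,\varepsilon}\subset E_{d,M}$. The divisor of a section in $E_{d,M}\setminus\mathcal{P}_{d,\varepsilon}$ is singular at some $x\in\X_p$ with $q_x>M$ and $p\leq e^{\varepsilon d}$. For each such $p$ this is a condition modulo $p^2\leq e^{\delta d}$. By Lemma \ref{equi} and Proposition \ref{fiber}, for large $d$,
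\[
0\leq\mu_d(E_{d,M})-\mu_d(\mathcal{P}_{d,\varepsilon})\leq2\sum_{q_x>M}q_x^{-(n+1)}+2\sum_{p}p^{-c_1d}.
\]
The last sum, taken over all primes, tends to $0$ as $d\to\infty$. With \eqref{finiteproduct}, this yields
\[
\limsup_{d\to\infty}\Bigl|\mu_d(\mathcal{P}_{d,\varepsilon})-\prod_{q_x\leq M}\bigl(1-q_x^{-(n+1)}\bigr)\Bigr|\leq2\sum_{q_x>M}q_x^{-(n+1)}.
\]
Now let $M\to\infty$. By \ref{zeta}, the right side tends to $0$ and the product tends to $\zeta_\X(n+1)^{-1}$.
\end{proof}

\subsection{Proof of Corollary \ref{cons}}

\begin{proof}
We argue as in \cite{Wa22}. A section with regular divisor lies in $\mathcal{P}_{d,\varepsilon}$, which gives i). For ii), fix $1<c<e^{\varepsilon_0}$. Dividing the metric of $\Li$ by $R$ preserves ampleness, turns the ball of radius $R^d$ into the unit ball, and allows $\varepsilon_0+\log R$ in place of $\varepsilon_0$. Apply Theorem \ref{main} to the new metric with $\varepsilon=\frac12\log(cR)$.
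\end{proof}

\end{document}
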